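# Classification of Dancer's type entire solutions in higher dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the bounded positive solutions of
$$-\Delta u=u^p-u\quad\text{in }\mathbb R^{m+1}$$
which decay in the first $m$ variables, uniformly in the last one. Up to translation they are the ground states of $\mathbb R^m$ and $\mathbb R^{m+1}$ and Dancer's periodic solutions, exactly one for each period above the bifurcation value. This holds in every dimension if $p$ is close to $1$. For any fixed $\theta<1$ and all large $m$, it holds for $1<p\le 1+\frac{4\theta}{m-1}$. The value $\theta=1$ corresponds to the Sobolev exponent.

## 1. Introduction

This paper is about the bounded positive solutions of
$$-\Delta u=u^p-u\quad\text{in }\mathbb R^{m+1}\tag{1}$$
which decay in all directions but one:
$$\lim_{|x|\to\infty}\ \sup_{y\in\mathbb R}u(x,y)=0,\qquad (x,y)\in\mathbb R^m\times\mathbb R.\tag{2}$$
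The exponent is subcritical, that is, $p>1$ and $(m-1)(p-1)<4$. Solutions of (1) are the profiles of standing waves of the focusing Schrödinger equation.

Three kinds of solutions are classical. For $k=m,m+1$, the equation has a positive solution $w_k$ in $\mathbb R^k$ which tends to zero at infinity. It is radial and unique up to translation [10, 13]. The operator $-\Delta+1-pw_m^{p-1}$ has a single negative eigenvalue $-\lambda_1$, with eigenfunction $Z_1$. Dancer [8] found solutions, periodic in $y$, which bifurcate from $w_m$ in the direction $Z_1(x)\cos(\sqrt{\lambda_1}\,y)$. Periodic solutions of large period resemble rows of copies of $w_{m+1}$, and they serve as ends in gluing constructions [15]. In the analogy with constant mean curvature surfaces, the three kinds correspond to the cylinder, the sphere and the Delaunay surfaces. By Korevaar, Kusner and Solomon [12], there is no other properly embedded constant mean curvature surface inside a solid cylinder of $\mathbb R^3$.

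We ask whether the list is also complete for (1). If there are three or more nondecaying variables, Liu and Wei [14] produced further solutions from the Helmholtz equation, under conditions on $p$, and raised the problem of classifying the solutions near $w_m$. For one nondecaying variable the following is known.

- Symmetry in $x$ holds under additional hypotheses [7, 9, 11].
- For $p\ge2$, Allain and Beaulieu [1] proved uniqueness among periodic solutions whose peaks are far apart.
- Poláčik and Valdebenito [16] constructed quasiperiodic solutions satisfying (2) for other nonlinearities. In [17] they state as an open problem whether such solutions exist for (1).
- Wei and Yang [21] recently gave a complete classification for $m=1$, $p=3$. Their proof uses planar nodal arguments and estimates special to the cubic.

We know of no classification for any other pair $(m,p)$. Our main result assumes no symmetry, periodicity or closeness to a known solution.

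**Theorem 1.** *For every $\theta\in(0,1)$ there is $\varepsilon_\theta>0$ with the following property. Let $m\ge1$ and*
$$1<p<1+\varepsilon_\theta,\qquad (m-1)(p-1)\le4\theta .$$

*(i) For each $\ell>\pi/\sqrt{\lambda_1}$, problem (1)–(2) has exactly one bounded positive solution of least period $2\ell$ in $y$, up to translation. It has a translate $U_\ell$ which is radial and decreasing in $x$, even in $y$, and decreasing in $y\in(0,\ell)$.*

*(ii) Every bounded positive solution of (1)–(2) is a translate of $w_m(x)$, of $w_{m+1}(x,y)$, or of some $U_\ell$ with $\ell>\pi/\sqrt{\lambda_1}$.*

The number $\varepsilon_\theta$ does not depend on the dimension. Hence in high dimensions the theorem covers all but an arbitrarily small fraction of the subcritical range.

**Corollary 2.** *Conclusions (i) and (ii) hold*

*(a) for every $m\ge1$, if $p$ is sufficiently close to $1$;*

*(b) for all $1<p\le1+\frac{4\theta}{m-1}$, if $\theta<1$ and $m\ge m_\theta$.*

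We can also count the solutions of the Neumann problem in a strip, which was studied by Berestycki and Wei [4].

**Corollary 3.** *Let $m,p$ be as in Theorem 1. Up to translation in $x$, the positive $H^1$ solutions of the Neumann problem for (1) in $\mathbb R^m\times(0,\ell)$ are $w_m$ and*
$$U_{\ell/j}(x,y),\quad U_{\ell/j}(x,y+\ell/j),\qquad j\in\mathbb N,\quad 1\le j<\ell\sqrt{\lambda_1}/\pi .$$
*The least energy solution is $w_m$ if $\ell\le\pi/\sqrt{\lambda_1}$. Otherwise it is $U_\ell$ or its mirror image.*

**Remark 4.** The constants $\varepsilon_\theta$ and $m_\theta$ come from compactness and are not explicit. In particular, Theorem 1 does not contain the result of [21], and we do not settle the full subcritical range in any fixed dimension. The spectral gap used in the proof closes as $\theta\to1$.

The Hamiltonian
$$H(u)=\int_{\mathbb R^m}\Big(\frac{|\nabla_xu|^2+u^2-u_y^2}{2}-\frac{u^{p+1}}{p+1}\Big)dx$$
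does not depend on $y$. We deduce Theorem 1 from the following special case.

**Theorem 5.** *Theorem 1 holds in the class of solutions which are radial and strictly decreasing in $x$. Moreover $H(w_m)>0$ and $H(U_\ell)>0$.*

The proof compares (1) with a logarithmic equation. For fixed $m$, this limit is known for ground states [20]. When $m\to\infty$, the mass concentrates near a sphere in $\mathbb R^m$, whose radius is selected by an auxiliary potential like that of [2]. We then obtain a planar logarithmic equation with a harmonic potential, which is confining exactly when $\theta<1$.

Logarithmic equations admit product solutions [5]; see also [6] for finite energy solutions. Using the Liouville argument of [3], we show that every limit is a Gaussian in $x$ times a solution of an ordinary differential equation. The limit carries no information on the distances between well separated peaks. To control these we prove that the shape of a periodic solution depends on its Hamiltonian with Hölder exponent almost $1/2$, and then show that all the distances are equal.

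Section 2 describes the limit. Sections 3 and 4 prove Theorem 5, and Section 5 proves Theorem 1 and Corollary 3. The letters $c,C$ stand for positive constants whose values may change.

## 2. The logarithmic limit

Suppose that Theorem 5 fails for some $\theta$. Then it fails along a sequence of pairs $(m,p)$ with
$$\varepsilon:=p-1\to0,\qquad \beta:=(m-1)\varepsilon/2\le2\theta .$$
We may assume that either $m$ is fixed (Case I), or $m\to\infty$ and $\beta\to\beta_\infty$ (Case II).

In Sections 2–4, a *solution* is one in the class of Theorem 5. We omit the index of the sequence, and all statements are meant for large index. Each statement is proved for a subsequence of an arbitrary sequence of solutions, and therefore holds uniformly. Constants depend neither on the index nor on the solution.

We first change variables. In Case I, replace $u$ by $u(x/\sqrt\varepsilon,y/\sqrt\varepsilon)$ and put
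$$X=\mathbb R^m,\qquad r=|x|,\qquad K=\Theta=1,\qquad\gamma=0 .$$
In Case II, put $b=2/(2-\beta)$, $R=\sqrt{m-3}$ and $X=(-R,\infty)$. For $x\in X$ let $r=R+x$ and $\varrho=r/R$. Regard $u$ as a function of the radius and of $y$, and replace it by
$$b^{-1/\varepsilon}\varrho^{(m-1)/2}\,u\big(r/\sqrt{b\varepsilon},\ y/\sqrt{b\varepsilon}\big).$$
This function vanishes at $x=-R$ to order $(m-1)/2$, so integration by parts produces no terms there. We extend it by zero, and put
$$K=\varrho^{-\beta},\qquad \Theta=\Big(1-\frac\beta2\Big)\varrho^\beta+\frac\beta2\varrho^{\beta-2},\qquad\gamma=\frac{2-\beta_\infty}4>0 .$$

In both cases the equation becomes
$$\Delta u+g(x,u)=0\quad\text{in }X\times\mathbb R,\qquad g(x,s)=K s\,\frac{s^\varepsilon-\Theta}{\varepsilon}.\tag{3}$$
In Case II we have $d\Theta/d\varrho=\frac12\beta(2-\beta)\varrho^{\beta-3}(\varrho^2-1)$, so $\Theta$ is monotone on each side of $x=0$. In both cases $\Theta\ge1$ and $K\Theta\ge1-\theta$. Moreover $K\to1$ and $(\Theta-1)/\varepsilon\to\gamma|x|^2$ locally uniformly.

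Write $g'=\partial_sg$ and $E=Ku^\varepsilon$, so that $g'(x,u)=g(x,u)/u+E$. Since $g'=-K\Theta(1-ps^\varepsilon/\Theta)/\varepsilon$,
$$\frac{g(x,s)}s\le g'(x,s)\le-c\min\{\Lambda,1/\varepsilon\}\quad\text{if }\ \Lambda:=\frac{\log\Theta}{\varepsilon}-\log s-1\ge0 .\tag{4}$$

Let $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(X)$, write $u(y)=u(\cdot,y)$, and let $F(x,s)=\int_0^sg(x,t)\,dt$. Up to a positive factor, which we drop, the Hamiltonian is
$$H(u)=\int_X\Big(\frac{|\nabla_xu|^2}2-F(x,u)\Big)-\frac{\|u_y\|^2}2=\frac14\big(\|u\|^2\big)''-\|u_y\|^2+\frac1{2(p+1)}\int_XEu^2 .\tag{5}$$
Thus, for $\chi\in C_c^\infty(\mathbb R)$ with $\int\chi=1$,
$$H(u)=\iint\Big(\frac14\chi''u^2-\chi u_y^2+\frac{\chi Eu^2}{2(p+1)}\Big).\tag{6}$$

**Lemma 6.** *Every solution satisfies $\sup u\ge1$, $u\le Ce^{-|x|}$ and $E\le C$.*

*Proof.* The radial derivative of the original solution gives a positive solution of $\Delta\phi+g'(x,u)\phi=(m-1)r^{-2}\phi$ in $\{r>0\}$. The corresponding quadratic form is therefore nonnegative. Evaluating it on $u\zeta$ gives
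$$\iint\Big(E-\frac{m-1}{r^2}\Big)u^2\zeta^2\le\iint u^2|\nabla\zeta|^2,\qquad \zeta\in C_c^\infty(\{r>0\}).\tag{7}$$
We use this together with the following fact.

$(*)$ No bounded $v\not\equiv0$ on $\mathbb R^2$ satisfies $c\iint v^2\zeta^2\le\iint v^2|\nabla\zeta|^2$ for all test functions $\zeta$.

To see $(*)$, approximate $\zeta(z)=e^{-\sqrt c|z|/2}$.

*Step 1: the supremum.* Replacing $u$ by a limit of its translates in $y$, we may assume $S:=\sup u=u(x_0,0)$. The function $v=u/S$ solves
$$\Delta v+Wv+S^\varepsilon K\,v\,\frac{v^\varepsilon-1}\varepsilon=0,\qquad W=K\,\frac{S^\varepsilon-\Theta}\varepsilon,$$
and $|v(v^\varepsilon-1)/\varepsilon|\le1$. At the maximum, $W(x_0)\ge0$. Hence $S\ge1$ and $E_0:=S^\varepsilon K(x_0)\ge1-\theta$.

Let $\xi=0$ in Case I and $\xi=\varrho(x_0)^{-2}$ in Case II, and put $B=E_0+\xi$. In Case I, $W$ is constant. In Case II,
$$W'(x_0)=\frac{m-1}{2R}\,\xi^{1/2}(\xi-E_0),\qquad r(x_0)\ge RB^{-1/2},$$
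and for $r(x_0)/2\le r\le2r(x_0)$ we have $|W''|\le CB^2$ and $S^\varepsilon K\le CB$. We claim that
$$\sigma:=W(x_0)^{1/2}+|W'(x_0)|^{1/3}\le CB^{1/2}.\tag{8}$$
Otherwise $v(x_0+x/\sigma,y/\sigma)$ converges to a positive entire solution of $\Delta v+(c_0+c_1x)v=0$, where $c_0\ge0$, $(c_0,c_1)\ne0$, and $c_1=0$ in Case I. This is impossible, because the potential exceeds a positive constant on arbitrarily large balls.

In Case I, (8) says that $1-S^{-\varepsilon}\le C\varepsilon$, so $S\le C$. In Case II it gives
$$E_0=1-\frac\beta2+\frac\beta2\xi+O(\varepsilon B),\qquad|\xi-E_0|\le CB^{3/2}(m\xi)^{-1/2}.$$
In particular $B\le C(1+\xi)$.

If $\xi\to0$, then $v(x_0+\cdot,\cdot)$ has a nonzero bounded limit, and $(m-1)/r^2\to0$ near $x_0$. Then (7) contradicts $(*)$. So $\xi\ge c$. Since $\xi-E_0=(1-\frac\beta2)(\xi-1)+O(\varepsilon\xi)$ and $\varepsilon\le C/m$, we obtain $|\xi-1|\le Cm^{-1/2}$. This means $|x_0|\le C$. Hence
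$$S^\varepsilon=\Theta(x_0)+\varepsilon W(x_0)/K(x_0)\le1+C\varepsilon,$$
and $S\le C$.

*Step 2: decay.* There is $R_0$ such that $g(x,u)/u\le-2$ for $|x|\ge R_0$. In Case II this follows from (4), Step 1 and the properties of $\Theta$. In Case I it follows from (4) once we know that $u\to0$ uniformly as $|x|\to\infty$. If that failed, translates of $u(r,y)$ by points with $r\to\infty$ would have a nonzero bounded limit, and (7) would contradict $(*)$. The maximum principle now gives $u\le Ce^{-|x|}$.

*Step 3: the bound for $E$.* Only Case II needs proof. Let $\bar u$ be the original solution on $\mathbb R^{m+1}$, with lengths rescaled as above. Then $E=\bar u^\varepsilon/b$, and $\Delta\bar u+(\bar E/\varepsilon)\bar u\ge0$, where $\bar E=\sup E$. Put $a=\bar E/(\varepsilon m)$ and $r_1^2=m/(8a)$. The function $e^{-ar^2}$ is a strict supersolution of this linear equation in $\{r\le r_1\}$. Therefore $\sup\bar u\le e^{m/8}\sup_{r=r_1}\bar u$. By Step 1,
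$$\bar E\le Ce^{\varepsilon m/8}(r_1/R)^{-\beta}\le C(4\bar E/\beta)^{\beta/2}.$$
Since $\beta/2\le\theta<1$, this bounds $\bar E$. ∎

If $u,\tilde u$ are solutions, each of the functions $\phi=u$, $u_y$, $u-\tilde u$ solves an equation $\Delta\phi+P\phi=0$. For the difference,
$$P=\int_0^1g'\big(x,\tilde u+s(u-\tilde u)\big)\,ds .$$
By (4) and Lemma 6, $P\le C-c\min\{|x|,1/\varepsilon\}$ in all three cases. Testing with $\phi$ times a cutoff gives
$$\int_{y_0-1}^{y_0+1}\!\!\int_X\big(|\nabla\phi|^2+\min\{|x|,1/\varepsilon\}\phi^2\big)\le C\sup_{|y-y_0|\le2}\|\phi(y)\|^2 .\tag{9}$$

Let $d=\dim X$, and let $\mu\ge\frac12$ solve $\mu^2-\mu/2=\gamma$. Thus $\mu=\frac12$ in Case I and $\mu>\frac12$ in Case II. Put $G(x)=e^{d\mu-\mu|x|^2/2}$.

**Lemma 7.** *Every sequence of solutions has a subsequence which converges, in $C^2_{loc}$ and in $C_{loc}(\mathbb R;L^2)$, to a product $G(x)V(y)$. Either $V\equiv0$, or $V$ is a bounded positive solution of*
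$$V''+V\log V=0.\tag{10}$$
*Moreover $H(u)\to h\|G\|^2$, where $h=\frac14V^2-\frac12V^2\log V-\frac12V'^2$.*

*Proof.* By Lemma 6, a subsequence converges to a solution $0\le v\le Ce^{-|x|}$ of
$$\Delta v+(\log v-\gamma|x|^2)v=0 .$$
The strong maximum principle holds for $\Delta v\le f(v)$ when $f$ is nondecreasing, $f(0)=0$ and $\int_0(sf(s))^{-1/2}ds=\infty$ [19]. Hence $v\equiv0$ or $v>0$.

Suppose $v>0$, and put $\Xi=v_{x_i}+\mu x_iv$. Then $|\Xi|\le Ce^{-|x|/2}$, and a direct computation gives
$$\operatorname{div}\big(v^2\nabla(\Xi/v)\big)=(2\mu-1)\,v\,\Xi .$$
Testing with $\zeta^2\Xi/v$ yields
$$\iint\zeta^2\Big(\frac12v^2|\nabla(\Xi/v)|^2+(2\mu-1)\Xi^2\Big)\le2\iint|\nabla\zeta|^2\Xi^2 .$$
For a standard cutoff of the ball of radius $\rho$, the right side is $O(1/\rho)$. In Case II this gives $\Xi=0$. In Case I, $\Xi/v$ is constant and odd in $x_i$, so again $\Xi=0$. Thus $v=GV$, and (10) follows.

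The convergence of $H$ follows from (6). The tails of $\iint\chi u_y^2$ are uniformly small, by the proof of (9) with an additional cutoff in $x$. ∎

The phase plane of (10) shows that $0\le h\le\frac14$. If $h=\frac14$, then $V\equiv1$. If $0<h<\frac14$, then $V$ is periodic, with least period $T(h)$. If $h=0$, then $V$ is zero or a translate of $e^{1/2-y^2/4}$. We put $T(\frac14)=2\pi$.

Since $H$ is invariant under translation, all limits of translates in $y$ of our sequence have the same $h$. We call the sequence *thick* if $h>0$ and *thin* if $h=0$.

The linearization of (10) is
$$\psi''+(1+\log V)\psi=0.\tag{11}$$
The first assertion below belongs to the classical theory of period functions (cf. [18]). We include a direct proof.

**Lemma 8.** *The function $T$ is strictly decreasing on $(0,\frac14]$. If $V>0$ and $h<\frac14$, the bounded solutions of (11) are the multiples of $V'$. If $h>0$, no nonzero solution of (11) tends to zero at $+\infty$ or at $-\infty$.*

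*Proof.* For $h=\frac14$ the solutions of (11) are sinusoids. For $h=0$, (11) is Hermite's equation and its second solution is unbounded.

Let $0<h<\frac14$. Parametrize $V$ by $a=V(0)=\max V$, and put $\psi=\partial_aV$. Then $\psi$ is even and
$$\psi(y+T)=\psi(y)-\frac{dT}{da}V'(y).$$
Since $T\to2\pi$ as $h\to\frac14$ and $T\to\infty$ as $h\to0$, it suffices to show that $dT/da\ne0$.

Suppose $dT/da=0$. Then $q=(\psi/V)'$ vanishes at $0$ and $T/2$. By Sturm's theorem $\psi$ has exactly one zero in $(0,T/2)$. Since $(V^2q)'=-V\psi$, the function $q$ has a strict sign there. So does $\omega=V'/V$. From
$$\omega''+2\omega\omega'+\omega=0,\qquad q''+2\omega q'+(2\omega'+1)q=0$$
we obtain
$$\Big[V^{4/3}\Big(\omega q'-\omega'q+\frac23\omega^2q\Big)\Big]'=\frac89V^{4/3}\omega^3q .$$
Integration over $(0,T/2)$ gives a contradiction. ∎

The harmonic oscillator
$$A_0=-\Delta_x-\log G+\gamma|x|^2=-\Delta_x+\mu^2|x|^2-d\mu$$
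has ground state $G$, with eigenvalue $0$. In Case I we restrict it to radial functions. Its next eigenvalue $\kappa$ equals $2$ in Case I and $2\mu$ in Case II. In both cases $\kappa>1$. Fix $\nu>0$ with $4\nu^2<\kappa-1$.

**Lemma 9.** *Let $u$ and $\tilde u$ converge to the same limit $GV>0$, and let $\phi$ be a constant multiple of $u-\tilde u$ or of $u_y$. Suppose $\|\phi(y)\|\le Ce^{\nu|y|}$ on intervals exhausting $\mathbb R$. Then a subsequence of $\phi$ converges, in $C^1_{loc}$ and in $C_{loc}(\mathbb R;L^2)$, to $G(x)\psi(y)$, where $\psi$ solves (11).*

*Proof.* Elliptic estimates and (9) give convergence to a solution $\phi$ of
$$-\phi_{yy}-(\log V)\phi+(A_0-1)\phi=0 .$$
The part $\phi^\perp$ orthogonal to $G$ solves the same equation. The operator $-\partial_y^2-\log V$ is nonnegative, since it annihilates $V>0$. Testing with $\chi(y)^2\phi^\perp$ therefore gives
$$(\kappa-1)\int\chi^2\|\phi^\perp\|^2dy\le\int\chi'^2\|\phi^\perp\|^2dy .$$
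By approximation we may take $\chi=e^{-2\nu|y|}$. Hence $\phi^\perp=0$. ∎

## 3. Proof of Theorem 5: the thick case

Let $w$ be $w_m$ in the new variables. By Lemmas 6 and 7, $w\to G$. The potential of $-\Delta_x-g'(x,w)$ converges locally to that of $A_0-1$, and it is at least $c\min\{|x|,1/\varepsilon\}-C$. Hence the first eigenvalue $-\lambda$ of this operator tends to $-1$, and the rest of its spectrum lies above $\kappa-1-o(1)$. The positive first eigenfunction $Z$, normalized by $\|Z\|=\|w\|$, tends to $G$ in $L^2$. In the new variables, the threshold of Theorem 1 is $\pi/\sqrt\lambda$.

**Definition 10.** An *$\ell$-wave* is a solution which is even and $2\ell$-periodic in $y$ and satisfies $u_y(0,y)<0$ for $0<y<\ell$.

An $\ell$-wave exists for every $\ell>\pi/\sqrt\lambda$ (cf. [4]). Indeed, in the original variables, minimize $\|u\|_{H^1}/\|u\|_{L^{p+1}}$ on the strip. Since $p$ is subcritical, rearrangement gives a minimizer which is radially decreasing in $x$ and nonincreasing in $y$. A multiple of it is a Neumann solution of Morse index one. For these $\ell$ the index of $w_m$ is at least two, so the minimizer depends on $y$. Thus $u_y<0$ in the whole open strip, and reflection gives an $\ell$-wave.

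**Lemma 11.** *In a thick sequence, each solution is either $w$ or a translate of an $\ell$-wave, and $2\ell\to T(h)$.*

*Proof.* We first show that $u$ is even about every critical point of $u(0,\cdot)$. Let $u_y(0,0)=0$, and suppose that $\phi(x,y)=u(x,y)-u(x,-y)$ is not identically zero. Let $\bar y\ge0$ maximize $e^{-\nu|y|}\|\phi(y)\|$. Then $\bar\phi=\phi(\cdot,\bar y+\cdot)/\|\phi(\bar y)\|$ satisfies
$$\|\bar\phi(0)\|=1,\qquad\|\bar\phi(y)\|\le e^{\nu(|\bar y+y|-\bar y)}\le e^{\nu|y|}.$$

A subsequence converges to $G\psi$ with $\psi\not\equiv0$. If $\|\phi(\bar y)\|\to0$, this follows from Lemma 9, and $\psi$ solves (11). Otherwise it follows from Lemma 7, and $\psi$ is a multiple of the difference of two $T(h)$-periodic solutions of (10). In either case $\psi$ has no double zero and does not tend to zero at $-\infty$.

If $\bar y$ is bounded, then $\phi(0,0)=\phi_y(0,0)=0$ produces a double zero of $\psi$. If $\bar y\to\infty$, then $|\psi(y)|\le Ce^{\nu y}$. Both are impossible, so $u$ is even.

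If $u_y\equiv0$, then $u=w$ by [13]. Otherwise translate so that $\|u_y(0)\|\ge\frac12\sup_y\|u_y(y)\|$. By Lemmas 8 and 9, $u_y/\|u_y(0)\|$ converges to $G\psi$, where $\psi$ is a nonzero multiple of $V'$, or a sinusoid if $h=\frac14$. The zeros of $\psi$ are simple and are spaced by $T(h)/2$. So $u(0,\cdot)$ has two consecutive critical points at a distance $\ell\to T(h)/2$. Since $u$ is even about both, it is a translate of an $\ell$-wave. ∎

Near $w$ we need a second order computation. For a solution which is even and $2\ell$-periodic, put $k=\pi/\ell$, and call the coefficient of $Z\cos ky$ in $u-w$ its *amplitude*.

**Lemma 12.** *Let $\ell\to\pi$, and let $u_1\ne u_2$ be $\ell$-waves or $w$, both converging to $G$. Then their amplitudes satisfy*
$$\lambda-k^2=\Big(\frac13+o(1)\Big)(a_1^2+a_1a_2+a_2^2).\tag{12}$$
*The amplitude of such a wave is positive.*

*Proof.* Let $b_{12}$, $b_1$, $b_2$ be the $L^2$ norms over one period of $u_1-u_2$, $u_1-w$, $u_2-w$. Put $a=b_1+b_2$, which tends to zero.

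We begin with a pointwise bound. For $0<s<1$, the inequalities $u^{s\varepsilon}\le su^\varepsilon+1-s$ and $\Theta\ge1$ show that $u^s$ is a supersolution of (3). Fix a large $R_0$. For $|x|\le R_0$ we have $u_i\ge c$ and $|u_1-u_2|\le Cb_{12}$. For $|x|\ge R_0$, (4) and the maximum principle then give $u_1\le u_2^{1-Cb_{12}}$, and likewise with the indices exchanged. The same argument applies to the pairs $(u_i,w)$. With $\Omega=1+|\log w|$, we conclude that
$$|\log(u_1/u_2)|\le Cb_{12}\Omega,\qquad|\log(u_i/w)|\le Cb_i\Omega .\tag{13}$$
Similarly $Z\le C_sw^s$ for each $s<1$, because $w^s$ is a supersolution of $-\Delta_x-g'(x,w)$ for large $|x|$.

In the rest of the proof, $L^q$ and the mean $[\,\cdot\,]$ refer to the probability measure proportional to $w^2dx\,dy$ on one period. The functions $\Omega^je^{Ca\Omega}$ and $z=(Z/w)\cos ky$ are bounded in every $L^q$ with $q<\infty$. Put $q_i=u_i/w-1$ and $E_w=Kw^\varepsilon$. The difference $\phi=u_1-u_2$ solves
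$$L\phi:=-\Delta\phi-g'(x,w)\phi=D\phi,\qquad D=P-g'(x,w).$$
By (13) and Taylor's formula, in every $L^q$,
$$D=pE_w\Big(\frac{q_1+q_2}2-\frac{1-\varepsilon}6(q_1^2+q_1q_2+q_2^2)\Big)+O(a^3).\tag{14}$$
Here $pE_w$ is bounded and tends to $1$ locally uniformly.

On even periodic functions orthogonal to $Z\cos ky$, the operator $L$ has a uniformly bounded inverse. So the orthogonal part of $\phi$ is $O(ab_{12})$. It follows that $b_{12}$ is comparable to $|a_1-a_2|$, and likewise $b_i$ to $|a_i|$.

The function $f=\phi/((a_1-a_2)w)$ is bounded in every $L^q$, and $f=z+O(a)$ in $L^2$. By interpolation, $f=\cos ky+o(1)$ in every $L^q$. Likewise $q_i=a_i(\cos ky+o(1))$. Elliptic estimates improve the latter to $C^1_{loc}$, so the amplitude of a wave is positive.

Now $Df=\frac12(a_1+a_2)\cos^2ky+o(a)$. The function $\Sigma(t)=-\frac14+\frac1{12}\cos2t$ solves $-\Sigma''-\Sigma=\frac12\cos^2t$. Inverting $L$ once more, we find in $L^2$
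$$f=z+(a_1+a_2)\Sigma(ky)+o(a),\qquad q_i=a_iz+a_i^2\Sigma(ky)+o(a^2).$$

The projection of the equation on $Z\cos ky$ reads $\frac12(k^2-\lambda)=[Dfz]$. Insert (14) and the last two expansions. The term $[E_wz^3]$ vanishes exactly. What remains is
$$(a_1^2+a_1a_2+a_2^2)\Big([\Sigma\cos^2]-\frac16[\cos^4]\Big)+o(a^2).$$
The second factor equals $-\frac5{48}-\frac1{16}=-\frac16$, which proves (12). ∎

**Lemma 13.** *If $\ell$ stays bounded, there is at most one $\ell$-wave, and there is none unless $\ell>\pi/\sqrt\lambda$.*

*Proof.* A limit of $\ell$-waves is nonzero and periodic, so the sequence is thick. By Lemmas 8 and 11, the limit $GV$ is determined by $\lim\ell$.

Suppose $h<\frac14$. Then $\lim\ell>\pi=\lim\pi/\sqrt\lambda$. If there were two waves, their normalized difference would converge, by Lemma 9, to $G\psi$ with $\psi$ bounded, even and nonzero. Since $V'$ is odd, this contradicts Lemma 8.

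Suppose $h=\frac14$. Then (12) for the pair $(u_i,w)$ gives $\lambda-k^2\sim a_i^2/3$, so $\ell>\pi/\sqrt\lambda$. If there were two waves, we would get $a_1\sim a_2$. Then (12) for $(u_1,u_2)$ would give $\lambda-k^2\sim a_1^2$, a contradiction. ∎

## 4. Proof of Theorem 5: the thin case

Consider a thin sequence. A *peak* of $u$ is a local maximum point of $u(0,\cdot)$ at which $u(0,\cdot)\ge1$. By Lemmas 6 and 7:

- there is at least one peak;
- centered at any peak, $u$ converges to $G(x)e^{1/2-y^2/4}$;
- the least distance between two peaks tends to infinity;
- for a fixed $\rho_0$, we have $u\le e^{-2}$ wherever $y$ is at distance at least $\rho_0$ from the peaks.

Put $\Psi(t)=t\min\{t,\varepsilon^{-1/2}\}$. If $y$ is at distance at least $t\ge\rho_0$ from the peaks, then
$$u\le e^{-c\Psi(t)},\qquad g'(x,u)\le-c\min\{t^2,1/\varepsilon\}.\tag{15}$$
To see this, let $e^{-\omega(t)}$ be the supremum of $u$ over such points. By (4) and comparison with a hyperbolic cosine on a slab of width $2t$,
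$$\omega(2t)\ge ct\min\{\omega(t),1/\varepsilon\}^{1/2}.$$
Since $\Psi(2t)\le4\Psi(t)$, induction on dyadic intervals gives $\omega\ge c_1\Psi$ for a small $c_1$. The second bound in (15) then follows from (4).

**Lemma 14.** *Let $\ell\to\infty$. Let $u,\tilde u$ be thin solutions whose only peak in $(-2\ell,2\ell)$ is $0$, and put $\phi=u-\tilde u$. Then*
$$\sup_{|y|\le\ell/2}\|\phi(y)\|\le e^{-c\Psi(\ell)}\max_\pm\|\phi(\pm\ell)\|.\tag{16}$$
*If $\phi$ is even in $y$, then also*
$$\sup_{|y|\le\ell}\|\phi(y)\|^2=\|\phi(\ell)\|^2\le\langle\phi,\phi_y\rangle(\ell).\tag{17}$$

*Proof.* Put $N=\|\phi\|^2$. By (15),
$$N''\ge-2\int_XP\phi^2\ge c\min\{y^2,1/\varepsilon\}N\qquad\text{for }\rho_0\le|y|\le\ell .$$
We claim that the maximum of $N$ over $|y|\le\ell/2$ is attained at an endpoint. Otherwise, by convexity, it is attained in $|y|\le\rho_0$. By Lemmas 8 and 9, the normalized $\phi$ then converges to a nonzero multiple of $GV'$, where $V=e^{1/2-y^2/4}$. This contradicts $\phi_y(0,0)=0$.

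Say that the endpoint is $\ell/2$. Then $N'(\ell/2)\ge0$, and $N''\ge\Lambda^2N$ on $[\ell/2,\ell]$ with $\Lambda=c\Psi(\ell)/\ell\to\infty$. Hence $N$ is nondecreasing there, and
$$N(\ell)\ge N(\ell/2)\cosh(\Lambda\ell/2),\qquad N'(\ell)\ge\Lambda\tanh(\Lambda\ell/2)N(\ell).$$
Both assertions follow. ∎

If $\ell\to\infty$, then $\ell$-waves are thin by Lemma 11, and their peaks form the set $2\ell\mathbb Z$. The difference of two of them has $\phi_y(\ell)=0$, so it vanishes by (17). Together with Lemma 13, this shows that an $\ell$-wave exists exactly when $\ell>\pi/\sqrt\lambda$, and that it is unique. We call it $U_\ell$ and write $H(\ell)=H(U_\ell)$.

**Lemma 15.** *Let $\ell\to\infty$ and $U=U_\ell$, and fix $0<\alpha<\frac12$. Then*
$$e^{-C\Psi(\ell)}\le\|U(\ell)\|^2\le H(\ell)\le\langle U,U_{yy}\rangle(\ell),\tag{18}$$
$$\|U(y)\|\le H(\ell)^\alpha\quad\text{for }|y-\ell|\le2.\tag{19}$$

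*Proof.* At $y=\ell$, (5) gives
$$H(\ell)=\frac12\langle U,U_{yy}\rangle+\frac1{2(p+1)}\int_XEU^2 .$$
Here $E\le C$, and $\langle U,U_{yy}\rangle\ge c\min\{\ell^2,1/\varepsilon\}\|U\|^2$ by (15). This proves the last two inequalities in (18).

For the first, let $\zeta$ be the first Dirichlet eigenfunction of $\{|x|<1\}$, with $\int\zeta=1$, and put $I(y)=\int\zeta U\,dx$. Take a constant $C_0\ge e\sup U$. For $|x|<1$,
$$-g(x,U)\le CU\min\{\log(C_0/U),1/\varepsilon\},$$
and the right side is a concave function of $U$. Since $I$ decreases on $[0,\ell]$, Jensen's inequality gives
$$I''\le C\min\{\omega,1/\varepsilon\}\,I,\qquad\omega:=\log(C_0/I(\ell)).$$
Now $I'(\ell)=0$ and $I(0)\ge c$. Hence $\omega\le C+C\ell\min\{\omega,1/\varepsilon\}^{1/2}$, and so $\omega\le C\Psi(\ell)$. This proves (18).

Put $M=\|U\|^2$. By (5), and since $H(\ell)>0$,
$$M''\ge4\|U_y\|^2-CM\ge M'^2/M-CM .$$
So $\log M+Cy^2$ is convex. Interpolating between $0$ and $\ell$, we get
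$$\log M(y)\le(1-2/\ell)\log M(\ell)+C\ell\qquad\text{for }\ell-2\le y\le\ell .$$
By (15) and Lemma 6, $\log M(\ell)\le-c\Psi(\ell)$. Since $\ell=o(\Psi(\ell))$, the right side is $(1-o(1))\log M(\ell)$. Together with (18) and evenness about $\ell$, this gives (19). ∎

By (18), there is a fixed $\sigma\in(0,1)$ such that the factor $e^{-c\Psi(\ell)}$ in (16) is at most $H(\ell)^\sigma$. From now on we take
$$\alpha=\frac12-\frac\sigma4 .$$
We also write $U_\infty$ for $w_{m+1}$ in the new variables, and put $H(\infty)=0$.

**Lemma 16.** *Let $\ell_*\to\infty$. For all $\ell_*\le\ell\le\ell'\le\infty$,*
$$\sup_{|y|\le\ell_*}\|U_\ell(y)-U_{\ell'}(y)\|\le C\big(H(\ell)^\alpha-H(\ell')^\alpha\big).\tag{20}$$

*Proof.* Fix $(m,p)$ so far along the sequence that Lemmas 14 and 15 hold for all $\ell\ge\ell_*$.

The map $\ell\mapsto U_\ell$ is continuous on $[\ell_*,\infty]$. Indeed, by (15), a limit of waves is a wave if the periods stay bounded, and decays in $y$ otherwise. In both cases it is identified by uniqueness. In the original variables, the convergence holds with two derivatives and with uniform exponential decay in $x$.

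By continuity and the triangle inequality, it suffices to prove (20) for each fixed $\ell<\infty$ and $\ell'=\ell+\tau$, with $\tau>0$ small. Below, $o(1)$ refers to $\tau\to0$. Put $U=U_\ell$, $\tilde U=U_{\ell+\tau}$, $\phi=U-\tilde U$ and $H=H(\ell)$. Then, in $L^2$,
$$\phi_y(\ell)=-\tilde U_y(\ell)=\tau\big(U_{yy}(\ell)+o(1)\big).\tag{21}$$

We first bound $\|\phi(\ell)\|$ from below. Let $J=\langle U,\phi_y\rangle-\langle U_y,\phi\rangle$. By (18) and (21), $J(\ell)\ge\tau H/2$. Since $E\le C$,
$$|J'|=\Big|\int_XKU\tilde U\,\frac{\tilde U^\varepsilon-U^\varepsilon}\varepsilon\Big|\le C(\|U\|+\|\tilde U\|)\|\phi\|.$$
Let $\chi$ vanish for $y\le\ell-1$ and equal $1$ near $\ell$. Then
$$J(\ell)=\int_{\ell-1}^\ell\big(\chi J'-\chi''\langle U,\phi\rangle-2\chi'\langle U_y,\phi\rangle\big)dy\le CH^\alpha\|\phi(\ell)\|,$$
by (9), (17) and (19). Hence
$$\|\phi(\ell)\|\ge c\tau H^{1-\alpha}.\tag{22}$$

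The functional $\int_X(\frac12|\nabla v|^2-F(x,v))$ is convex on functions with $0\le v\le e^{-2}$. Its gradient at $\tilde U(\ell)$ is $\tilde U_{yy}(\ell)$. Evaluate both Hamiltonians at $y=\ell$, where $U_y=0$. Using (21), (17) and (22) in turn, we obtain
$$H(\ell)-H(\ell+\tau)\ge\langle\tilde U_{yy},\phi\rangle(\ell)=\frac1\tau\langle\phi_y,\phi\rangle(\ell)+o(1)\|\phi(\ell)\|\ge cH^{1-\alpha}\|\phi(\ell)\|.$$
Now (20) follows from (17) and the concavity of $t^\alpha$. ∎

*Proof of Theorem 5.* We have already determined all waves. Thick solutions are classified by Lemma 11. The Hamiltonians of $w$ and of all waves are positive, by Lemma 7 and (18). It remains to classify a thin solution $u$.

If $u$ has only one peak, it decays as $|y|\to\infty$ by (15). Then it is a translate of $w_{m+1}$ by [10, 13].

Otherwise the peaks divide $\mathbb R$ into intervals $I_j$ of lengths $2\ell_j\le\infty$, at least one of them finite. Put
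$$\ell_*=\inf_j\ell_j,\qquad H_*=H(\ell_*),\qquad\delta=H_*-\inf_jH(\ell_j).$$
Then $\ell_*\to\infty$ and $H_*\to0$. By (20) and continuity, $H_*=\sup_jH(\ell_j)$, and
$$B:=\sup_{i,j}\ \sup_{|y|\le\ell_*}\|U_{\ell_i}(y)-U_{\ell_j}(y)\|\le CH_*^{\alpha-1}\delta\le CH_*^\alpha .\tag{23}$$

Let $\phi_j$ be the difference between $u$ and the translate of $U_{\ell_j}$ which has peaks at the endpoints of $I_j$. Put
$$A=\sup_j\ \sup_{y\in I_j}\|\phi_j(y)\|<\infty .$$
Let $\bar y$ be an endpoint of $I_j$. By the triangle inequality on the neighbouring interval, $\|\phi_j(y)\|\le A+B$ for $|y-\bar y|\le\ell_*$. By (16), $\|\phi_j(y)\|\le H_*^\sigma(A+B)$ for $|y-\bar y|\le\ell_*/2$. On the rest of $I_j$ the function $\|\phi_j\|^2$ is convex and bounded, so the same bound holds there. Thus $A\le H_*^\sigma(A+B)$, and
$$A\le2H_*^\sigma B.\tag{24}$$

We now compare Hamiltonians. If $\ell_j<\infty$, use (6) with $\chi$ supported within distance $1$ of the midpoint of $I_j$. By (9), (19), (23) and (24),
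$$|H(u)-H(\ell_j)|\le C(H_*^\alpha+A)A\le CH_*^{2\alpha-1+\sigma}\delta=CH_*^{\sigma/2}\delta .$$
If $\ell_j=\infty$, then $u$ decays along $I_j$, and $H(u)=0=H(\ell_j)$.

The number $H(u)$ is the same for all $j$. Therefore $\delta\le CH_*^{\sigma/2}\delta$, which forces $\delta=0$. Then $A=B=0$. So all $\ell_j$ are equal, and $u$ is a translate of $U_{\ell_*}$. ∎

## 5. Proof of Theorem 1 and Corollary 3

We return to the original variables and fix $(m,p)$ for which Theorem 5 holds. Let $u$ be any bounded positive solution of (1)–(2). Then $u$ and its first two derivatives decay exponentially in $x$, uniformly in $y$. By a *limit of $u$* we mean a locally uniform limit of translates of $u$ in $y$. Choose $\eta>0$ so small that
$$p\eta^{p-1}<1,\qquad (p+1)s>2,\quad\text{where } s=\sqrt{1-\eta^{p-1}} .$$

When $H(u)\neq0$ we combine moving planes with a balancing formula, an idea of Gui, Malchiodi and Xu [11]. For a unit vector $e\in\mathbb R^m$, let $u^t$ be the reflection of $u$ in $\{x\cdot e=t\}$.

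**Lemma 17.** *There is $t_e\in\mathbb R$ such that $u\le u^t$ in $\{x\cdot e>t\}$ for all $t\ge t_e$, and some positive limit of $u$ is symmetric about $\{x\cdot e=t_e\}$.*

*Proof.* By the maximum principle, if $u\le u^t$ fails in $\{x\cdot e>t\}$, then it fails at a point where $u\ge\eta$. So it holds for large $t$. By (2) it fails for very negative $t$. Let $t_e$ be the least number beyond which it always holds.

There are $t_k\uparrow t_e$ and points $(x_k,y_k)$, with $x_k\cdot e>t_k$, at which $u>u^{t_k}$ and $u\ge\eta$. The $x_k$ are bounded. Along a subsequence, $x_k\to\bar x$ and $u(\cdot,y_k+\cdot)\to v>0$, with $v\le v^{t_e}$ in the half space. At $(\bar x,0)$, either equality holds at an interior point, or $\partial_ev\ge0$ at a point of the hyperplane. The strong maximum principle or Hopf's lemma gives $v\equiv v^{t_e}$. ∎

**Lemma 18.** *If $H(u)=0$, the bounded components of $\{y:\max_xu(x,y)<\eta\}$ have uniformly bounded length.*

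*Proof.* Translate so that $(-L,L)$ is such a component. There $\Delta u\ge s^2u$. Hence both $\max_xu(x,0)$ and $\int u(x,0)\,dx$ are at most $Ce^{-sL}$, and
$$\int u(x,0)^{p+1}dx\le Ce^{-(p+1)sL}.$$
Let $\mathcal D=(1-\Delta_x)^{1/2}$. The equation reads $(\mathcal D+\partial_y)(\mathcal D-\partial_y)u=u^p$, so
$$(\mathcal Du\pm u_y)(0)=\int_0^\infty e^{-t\mathcal D}u^p(\pm t)\,dt .$$
Taking the scalar product of these two identities gives
$$H(u)+\frac1{p+1}\int u(x,0)^{p+1}dx=\frac12\int_0^\infty\!\!\int_0^\infty\big\langle e^{-(t+t')\mathcal D}u^p(-t),u^p(t')\big\rangle\,dt\,dt' .$$
By subordination to the heat kernel, the kernel of $e^{-t\mathcal D}$ is positive, and it is at least $ct^{-m/2}e^{-t}$ on bounded sets for $t\ge1$. Near $y=\pm L$ we have $u\ge\eta/2$ on balls of fixed radius inside a fixed cylinder. So the right side is at least $cL^{-m/2}e^{-2L}$. Since $(p+1)s>2$, a large $L$ would force $H(u)>0$. ∎

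*Proof of Theorem 1.* By Theorem 5, it suffices to show that $u$ is radial and decreasing about some point of $\mathbb R^m$. Strict monotonicity then follows from the strong maximum principle.

Let $\mathcal H$ be the integrand in the definition of $H$. Then $\partial_y\mathcal H=\operatorname{div}_x(u_y\nabla_xu)$, and $\int u_y\nabla_xu\,dx$ is independent of $y$. So the moment $\mathcal T=\int x\mathcal H\,dx$ is an affine function of $y$. It is bounded, hence constant. All limits of $u$ have the same $H$ and $\mathcal T$.

Suppose $H(u)\ne0$. Evaluating on the symmetric limit of Lemma 17 gives $t_e=x_0\cdot e$ for every $e$, where $x_0=\mathcal T/H(u)$. Applying the lemma to $e$ and $-e$, we see that $u$ is radial and decreasing about $x_0$.

Suppose $H(u)=0$, and let $Y=\{y:\max_xu(x,y)\ge\eta\}$. If $Y$ is bounded, then $u$ tends to zero at infinity, and it is a translate of $w_{m+1}$.

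If $Y$ is unbounded, consider the limits of $u$ along an end of $\mathbb R$ at which $Y$ is unbounded. They form a compact set which is invariant under translation in $y$. By Lemma 18 it does not contain $0$. Choose $v$ in a minimal nonempty closed invariant subset, so that $v$ is a limit of each of its own limits. By Lemma 17, $v$ itself is symmetric about a hyperplane in every direction, and decreases away from it. All these hyperplanes contain the barycenter of $v(\cdot,0)$. So $v$ is radial and decreasing.

Since $H(v)=0$, Theorem 5 shows that $v$ is a translate of $w_{m+1}$. Then $0$ is a limit of $v$, a contradiction. ∎

*Proof of Corollary 3.* By reflection, a positive $H^1$ Neumann solution extends to a bounded solution of (1)–(2) which is even about $y=0$ and $y=\ell$. Theorem 1 gives the stated list. For $j\ge2$, the function $U_{\ell/j}(x,y/j)$ has a strictly smaller Sobolev quotient on the strip than $U_{\ell/j}$ and its shift. For $\ell>\pi/\sqrt{\lambda_1}$, the solution $w_m$ has Morse index at least two, so it is not a minimizer. This leaves only the least energy solutions named in the corollary. ∎
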